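# A short proof of the near-critical Wulff construction for the planar Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerf and Messikh proved that the planar Ising model in a box of side $n$, conditioned on a deficit of magnetization, forms a round droplet when $T\uparrow T_c$, $n(T_c-T)^{20}\to\infty$, and $n$ grows at most polynomially in $1/(T_c-T)$. We give a short proof of this theorem and of the underlying large deviation principle. The only probabilistic inputs are classical correlation inequalities and two exact formulas at fixed temperature. The proof works whenever $n(T_c-T)/(\log n)^2\to\infty$.

## 1. Results

Let $Q=[-\frac12,\frac12]^2$ and $\Lambda(n)=nQ\cap\mathbb Z^2$. Let $\Lambda$ be $\Lambda(n)$ without its boundary sites. Let $\mu$ be the Ising measure on $\Lambda$ at inverse temperature $\beta=1/T>\beta_c$, with all spins outside $\Lambda$ equal to $+1$. Let $m=m(\beta)$ be the spontaneous magnetization, and set

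$$\sigma_n=\frac1{mn^2}\sum_{x\in\Lambda(n)}\sigma_x\,\delta_{x/n}.$$

This is a random element of the space $\mathcal M(Q)$ of finite signed measures on $Q$, which carries the weak topology.

For a Borel set $A\subset Q$, write $|A|$ for its area, $P(A)$ for its distributional perimeter in $\mathbb R^2$, and $\nu_A=(1_Q-2\cdot 1_A)\,dx$. Put $J(\nu_A)=P(A)$, and $J=\infty$ at all other measures. Finally, set

$$\tau=4(\beta-\beta_c),\qquad s=n\tau .$$

Limits are taken along any sequence $(n,\beta)$ such that

$$n\to\infty,\qquad \beta\downarrow\beta_c,\qquad s/(\log n)^2\to\infty. \tag{1}$$

**Theorem 1.** *Under (1), $\sigma_n$ satisfies a large deviation principle with speed $s$ and good rate function $J$. That is, for closed $F$ and open $U$ in $\mathcal M(Q)$,*

$$\limsup \frac1s\log\mu(\sigma_n\in F)\le-\inf_FJ,\qquad \liminf \frac1s\log\mu(\sigma_n\in U)\ge-\inf_UJ .$$

Equivalently, the speed is $(T_c-T)n$ and the rate function is $\tau_cJ$, where $\tau_c=4/T_c^2$.

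**Theorem 2.** *Assume (1). Let $0<\delta<2$ and $\mu_\delta=\mu(\,\cdot\mid\sigma_n(1)\le1-\delta)$.*

*(a) Let $\mathcal W_\delta$ be the set of measures $\nu_A$ such that $A$ minimizes the perimeter among subsets of $Q$ of area at least $\delta/2$. For every open $U\supset\mathcal W_\delta$ there are $b,c>0$ with $\mu_\delta(\sigma_n\notin U)\le be^{-cs}$.*

*(b) Suppose $\delta\le\pi/2$. Put $b_n=\int x\,d\sigma_n(x)$. Let $w_n\in\mathcal M(Q)$ have density $-1$ on the disc of area $\delta/2$ centred at $-b_n/\delta$, and $+1$ elsewhere. For every $f\in C(Q)$ and $\varepsilon>0$ there are $b,c>0$ with*

$$\mu_\delta\big(|\sigma_n(f)-w_n(f)|\ge\varepsilon\big)\le b\,e^{-c(T_c-T)n}.$$

**Normalization.** Theorem 1 of [CM] is printed with a disc of area $\delta$, centre $-b_n/2$ and range $\delta<\pi$. These constants need correcting. The test function $f=1$ forces the area to be $\delta/2$. The centre is then $-b_n/\delta$, as in the display following that theorem, and the disc fits in $Q$ exactly when $\delta\le\pi/2$. Part (a) also covers deficits for which it does not fit.

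### Previous results

At fixed temperature, the planar Wulff construction is due to Dobrushin, Kotecký and Shlosman [DKS]. It was simplified by Pfister [Pf] and extended to all $T<T_c$ by Ioffe [Io1, Io2]; see also Pfister and Velenik [PV]. Bodineau [Bo] and Cerf and Pisztora [CP] treated higher dimensions.

In the joint limit, Cerf and Messikh [CM, Theorems 1 and 3] proved Theorems 1 and 2(b) when $n(T_c-T)^{20}\to\infty$ and $\log n/\log(1/(T_c-T))$ stays bounded. To my knowledge theirs is the only earlier proof. It takes 48 pages and relies on two companion papers: [CM2] for near-critical mixing and block estimates, and [Me] for the joint limit of the two-point function. Later work on near-critical correlations [DM, DAM] and on the roundness of Wulff shapes in percolation models [DC, MM] concerns different statements and is not used here.

### What is new

The main contribution is the proof. It uses nothing from [CM], [CM2] or [Me]. It needs no weak mixing theorem, Pisztora coarse graining, interface lemma, covering of the reduced boundary, or separate proof of exponential tightness. It also avoids the measure conditioned to have only small contours, a main technical object in the fixed-temperature contour proofs. Three short arguments replace these tools.

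1. By the GHS inequality, the average spin in a block is unlikely to exceed $m$ appreciably. If the block is shielded by plus spins, its conditional mean is at least $m$. So it is close to $m$ (Lemma 6).
2. By the FKG inequality, flipping the spins inside a polygon costs at most the probability of a dual circuit around it, whatever those spins are (Lemma 7).
3. The Simon–Lieb inequality turns the fixed-temperature surface tension into a finite-box lower bound for that circuit (Lemma 8).

The range (1) is also new. It contains the range of [CM] and drops their upper restriction on $n$. It allows the exponent $20$ to be replaced by any $\gamma>1$. In the notation of [CM], this proves $\nu_{\mathcal W}\le1$, where they proved $\nu_{\mathcal W}\le20$ and conjectured $\nu_{\mathcal W}=1$. We do not address the reverse inequality.

Several ideas are borrowed. Skeletons come from [DKS], and Lemma 4 is a form of the random-line bound of [Pf, PV], which we reprove. The GHS inequality was used for the Wulff problem in [Io2], and dual random-cluster paths in [Io1]. Flipping the inside of a polygon appears in [Bo]. Simon's inequality was used near criticality in [Me].

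## 2. Standard inputs

We write $\mu_D^\xi$ for the Ising measure on a finite set $D$ with the spins outside $D$ fixed to $\xi$. Paths are nearest-neighbour paths. Constants $C$ do not depend on $n$ or $\beta$.

**Correlation inequalities.** We use the FKG and Griffiths inequalities and their usual monotonicity consequences [FV]. For the random-cluster model we use the FKG inequality, comparison of boundary conditions and planar duality [Gr]. We also use the following.

* *GHS* [GHS]. If $M=\sum_x g_x\sigma_x$ with all $g_x\ge0$, then $\lambda\mapsto\log\mu_D^+[e^{\lambda M}]$ has nonpositive third derivative on $[0,\infty)$. Hence
$$\log\mu_D^+[e^{\lambda M}]\le\lambda\,\mu_D^+[M]+\tfrac12\lambda^2\operatorname{Var}_{\mu_D^+}(M),\qquad\lambda\ge0. \tag{2}$$
* *Simon–Lieb* [Si, Li]. Define $\beta^*$ by $\tanh\beta^*=e^{-2\beta}$. Let $G(z)$ be the infinite-volume correlation $\langle\sigma_0\sigma_z\rangle$ at $\beta^*$. Let $G_K(z)$ be the same correlation in $\{-K,\dots,K\}^2$ with free boundary conditions. Then $G_K\le G$, and
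$$G(z)\le\sum_{|y|_\infty=K}G_K(y)\,G(z-y)\qquad\text{for }|z|_\infty>K. \tag{3}$$

**Two exact formulas at fixed $\beta>\beta_c$.** The Onsager–Yang formula [Ya] is $m=(1-\sinh^{-4}2\beta)^{1/8}$. Thus $m\asymp\tau^{1/8}$ near $\beta_c$.

The surface tension is given by [MW] and [BD, Theorem 2]:

$$\|z\|_\beta:=-\lim_{j\to\infty}\frac{\log G(jz)}{j}=\max\Big\{h\cdot z:\ \cosh h_1+\cosh h_2\le\sinh2\beta+\frac1{\sinh2\beta}\Big\}.$$

The last expression defines a norm on $\mathbb R^2$. The right side of the constraint is $2+(1+o(1))\tau^2/2$ as $\beta\downarrow\beta_c$. Hence there are $\tau_\pm=(1+o(1))\tau$ such that

$$\tau_-|z|\le\|z\|_\beta\le\tau_+|z|,\qquad G(z)\le e^{-\tau_-|z|}. \tag{4}$$

The bound on $G$ follows from Griffiths' inequality $G(jz)\ge G(z)^j$.

**Perimeter** [Ma, Chapters 12–14].

* The family $\{A\subset Q:P(A)\le t\}$ is compact in $L^1$. So $J$ has compact level sets.
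* Every $A\subset Q$ of finite perimeter can be approximated, in $L^1$ and in perimeter, by *polygonal sets*. By this we mean sets with closure in the interior of $Q$, bounded by finitely many disjoint simple polygons. (Shrink $A$ slightly, approximate by a smooth set, and inscribe polygons.)
* Up to null sets, discs are the only minimizers of perimeter at given area.

**The block scale.** From now on $K=\lceil\sqrt{n/\tau}\,\rceil$. By (1),

$$(n/K)^2\sim s,\qquad K=o(n),\qquad \tau K/\log n\to\infty. \tag{5}$$

Also $\tau\ge1/n$ eventually, so $1/m\le Cn^{1/8}$. The boundary sites of $\Lambda(n)$ therefore contribute $o(1)$ to $\sigma_n$ in total variation, and we absorb them in the error terms.

## 3. Shielding and contours

For finite sets $B\subset D$, let $\mathcal S^+(B,D)$ be the event that no path of minus spins joins $B$ to $D^c$. Define $\mathcal S^-(B,D)$ with the signs reversed.

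**Lemma 3.** *For every $x\in B$ and every boundary condition $\xi$,*
$$\mu_D^\xi[\sigma_x\mid\mathcal S^+(B,D)]\ge\mu_D^+[\sigma_x]\ge m .$$

*Proof.* Condition on the set $W$ of sites of $D$ joined to $D^c$ by a minus path. The event $\mathcal S^+$ says that $W\cap B=\varnothing$. The sites of $D\setminus W$ adjacent to $W$, or to a minus site of $D^c$, are forced to be plus. The remaining sites of $D\setminus W$ form a set $D'$ on which the conditional law is $\mu_{D'}^+$. So the conditional mean of $\sigma_x$ is either $1$ or $\mu^+_{D'}[\sigma_x]\ge\mu_D^+[\sigma_x]$. ∎

For the rest of this section, consider the plus measure on any rectangle, at any $\beta>\beta_c$. Let $H_0$ be the set of sides of the unit squares centred at its sites. Let $\eta\subset H_0$ consist of the dual edges that separate opposite spins. Then $\eta$ is a random even subgraph of $H_0$, with probability proportional to $w^{|\eta|}$, where $w=e^{-2\beta}$.

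Orient each edge of $\eta$ with the minus spin on its left. Let its successor be the first edge of $\eta$ at its head, in the order left, straight, right. This splits $\eta$ into edge-disjoint closed trails, the *contours*. The *root* of a contour is its lexicographically smallest vertex. A contour passes through its root only once, since it can use only two of the four edges there.

A closed curve *encloses* a point if its winding number around that point is odd. Then

$$\sigma_x=(-1)^{\#\{\text{contours enclosing }x\}}. \tag{6}$$

A path of equal spins crosses no contour, so all its sites are enclosed by the same contours.

**Lemma 4.** *For $1\le i\le k$, fix an oriented dual edge $e_i$ with tail $x_i$, and a dual vertex $y_i\ne x_i$. Consider the event that some family of distinct contours can be cut into trails $\gamma_1,\dots,\gamma_k$, where $\gamma_i$ starts with $e_i$ and ends at its first visit to $y_i$. Its probability is at most $\prod_iG(y_i-x_i)$.*

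*Proof.* For $H\subset H_0$, let $Z_H$ be the sum of $w^{|\eta|}$ over even $\eta\subset H$. Let $Z_H(x,y)$ be the same sum over those $\eta\subset H$ whose odd vertices are exactly $x$ and $y$. Since $w=\tanh\beta^*$, the high-temperature expansion and Griffiths' inequality give $Z_H(x,y)\le G(y-x)Z_H$.

Define the $i$-th *exploration* of a set $\eta\subset H$ as follows. Inspect $e_i$, and follow it if it lies in $\eta$. At each vertex reached, inspect the uninspected edges of $H$ in the order left, straight, right, until one in $\eta$ is found, and follow that edge. Stop on reaching $y_i$. The exploration fails if there is no edge to follow.

For each possible successful outcome $\gamma$, the set $\bar\gamma$ of inspected edges is determined by $\gamma$ and $H$. The outcome is $\gamma$ exactly when $\eta\cap\bar\gamma=\gamma$. So the sets $\gamma\cup\eta'$, with $\eta'\subset H\setminus\bar\gamma$ even, are all distinct, and their odd vertices are $x_i$ and $y_i$. Thus

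$$\sum_\gamma w^{|\gamma|}Z_{H\setminus\bar\gamma}\le Z_H(x_i,y_i)\le G(y_i-x_i)\,Z_H. \tag{7}$$

Run the explorations in turn, the $i$-th in $H_{i-1}$, where $H_i=H_{i-1}\setminus\bar\gamma_i$. On the event of the lemma they return exactly its trails. Indeed, the next edge of a contour is the first edge of $\eta$ in the order of inspection. It has not been inspected before, because every inspected edge of $\eta$ has already been followed.

The union of these trails is even. Any outcome $(\gamma_1,\dots,\gamma_k)$ with even union has probability $w^{|\gamma_1|+\dots+|\gamma_k|}Z_{H_k}/Z_{H_0}$. Sum this expression over $\gamma_k$, then over $\gamma_{k-1}$, and so on, using (7) each time. ∎

## 4. Block magnetizations

For a rectangle $B\subset\mathbb Z^2$ and a weight $g:B\to[0,1]$, put

$$M_B=\frac1{m|B|}\sum_{x\in B}g_x\sigma_x,\qquad \bar g_B=\frac1{|B|}\sum_{x\in B}g_x .$$

**Lemma 5.** *Under $\mu_B^+$, the variable $M_B$ has mean $\bar g_B+o(1)$ and variance $o(1)$. This holds uniformly in $g$ and in rectangles $B$ with both sides at least $K$.*

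*Proof.* Let $D_r=\{z:|z|_\infty<r\}$ and $a_\beta(r)=\mu_{D_r}^+[\sigma_0]$, with $a_\beta(0)=1$. Fix $\beta_0>\beta_c$ such that $\tau_-\ge\tau/2$ on $(\beta_c,\beta_0]$. We first show that

$$a_\beta(r)\le m(\beta)+C\tau^{-4}e^{-\tau r/4}\qquad\text{for all }\beta\in(\beta_c,\beta_0],\ r\ge1. \tag{8}$$

Work under the plus measure on a large square. If $\mathcal S^+(\{0\},D_r)$ fails, then by (6) some contour encloses a path from $0$ to $D_r^c$. Let $x$ be its root, and let $x+z$ be a vertex of the contour farthest from $x$. The path lies in the disc of radius $|z|$ about $x$, so $|x|\le|z|$ and $|z|\ge r/2$. Cut the contour at $x$ and at its first visit to $x+z$. By Lemma 4 and (4), the failure probability $q$ satisfies

$$q\le C\sum_{|z|\ge r/2}|z|^2e^{-\tau|z|}\le C\tau^{-4}e^{-\tau r/4}.$$

By Lemma 3, the mean of $\sigma_0$ is at least $a_\beta(r)-2q$. Letting the square grow proves (8).

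Put $R=20(\log n)/\tau$, so that $R=o(K)$. We claim that

$$a_\beta(r)\le(1+o(1))\,m\quad\text{for }r\ge R,\qquad a_\beta(r)\le Cm\Big(\frac R{r+1}\Big)^{1/8}\quad\text{for }0\le r<R. \tag{9}$$

For $r\ge R$, the error term in (8) is at most $C/n=o(m)$. For $1\le r<R$, define $\beta'>\beta$ by $4(\beta'-\beta_c)=\tau R/r$. If $\beta'\le\beta_0$, then Griffiths' inequality and (8) at $\beta'$ give

$$a_\beta(r)\le a_{\beta'}(r)\le m(\beta')+C/n\le C(\tau R/r)^{1/8},$$

which implies the claim. If $\beta'>\beta_0$ or $r=0$, the claim follows from $a_\beta\le1$.

For $x,y\in B$, let $r(x,y)$ be the minimum of $d_\infty(x,B^c)$, $d_\infty(y,B^c)$ and $\lfloor|x-y|_\infty/2\rfloor$. With $r=r(x,y)$, the boxes $x+D_r$ and $y+D_r$ lie in $B$ and are disjoint and nonadjacent. Griffiths' inequality therefore gives $\mu_B^+[\sigma_x\sigma_y]\le a_\beta(r)^2$. Each value of $r$ is taken by a fraction at most $C/K$ of the pairs. So for $g\equiv1$, (9) yields

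$$\mu_B^+[M_B^2]\le1+o(1)+\frac CK\sum_{0\le r<R}\Big(\frac R{r+1}\Big)^{1/4}\le 1+o(1)+\frac{CR}K=1+o(1).$$

Since $\mu_B^+[M_B]\ge1$, this proves the lemma for $g\equiv1$. In general, both $\mu_B^+[M_B]-\bar g_B$ and the variance are nonnegative and increasing in $g$, because $\mu_B^+[\sigma_x]\ge m$ and all covariances are nonnegative. ∎

Partition $\Lambda$ by a grid into rectangular *blocks* with sides between $K$ and $2K$. There are $O(s)$ blocks. For a block $B$, let

$$D_B=\{x\in\Lambda:d_\infty(x,B)\le2K\},\qquad \mathcal S_B^\pm=\mathcal S^\pm(B,D_B).$$

Given $g:\Lambda\to[0,1]$, define $Y_B=(|M_B|-\bar g_B)_+$ and

$$X_B=Y_B+(\bar g_B-M_B)_+1_{\mathcal S_B^+}+(\bar g_B+M_B)_+1_{\mathcal S_B^-},\qquad \Delta(g)=\frac1{n^2}\sum_B|B|\,X_B .$$

By construction,

$$|M_B|\le\bar g_B+X_B\ \text{ always},\qquad |M_B\mp\bar g_B|\le X_B\ \text{ on }\mathcal S_B^\pm. \tag{10}$$

**Lemma 6.** *For every $\varepsilon>0$, we have $s^{-1}\log\mu(\Delta(g)>\varepsilon)\to-\infty$, uniformly in $g$.*

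*Proof.* Fix a block $B$ and drop the index. Write $E$ for expectation under $\mu_{D_B}^\xi$. All estimates below are uniform in $B$, $g$ and $\xi$.

By FKG and spin-flip symmetry, both $M$ and $-M$ are stochastically dominated by the law of $M$ under $\mu_B^+$. So (2) and Lemma 5 give $Ee^{\lambda(\pm M-\bar g)}\le1+o(1)$ for each fixed $\lambda>0$. Hence

$$Ee^{\lambda Y}\le3+o(1).$$

Jensen's inequality gives $\limsup EY\le(\log3)/\lambda$ for every $\lambda$. Thus $EY\to0$.

By Lemma 3, $E[(M-\bar g)1_{\mathcal S^+}]\ge0$. Therefore

$$E[(\bar g-M)_+1_{\mathcal S^+}]\le E[(M-\bar g)_+1_{\mathcal S^+}]\le EY .$$

The term with $\mathcal S^-$ is symmetric, so $EX\le3EY\to0$. Since $X\le3Y+4$, every exponential moment of $X$ stays bounded. By Cauchy–Schwarz,

$$Ee^{\lambda X}-1\le\lambda E[Xe^{\lambda X}]\le\lambda\,(EX)^{1/2}\big(Ee^{(2\lambda+1)X}\big)^{1/2}\to0. \tag{11}$$

Split the blocks into $36$ classes according to their grid indices modulo $6$. Within one class, the sets $D_B$ are disjoint and nonadjacent. The corresponding $X_B$ are therefore independent given the spins outside these sets. Hölder's inequality and (11), applied with $36\lambda$, give

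$$\mu\Big[\exp\Big(\lambda\sum_BX_B\Big)\Big]\le(1+o(1))^{O(s)}=e^{o(s)}.$$

By (5), $|B|/n^2\le5/s$ eventually. So $\mu(\Delta(g)>\varepsilon)\le e^{-\lambda\varepsilon s/5+o(s)}$, and $\lambda$ is arbitrary. ∎

For $f:Q\to[0,1]$, we write $\Delta(f)$ for $\Delta(g)$ with $g_x=f(x/n)$. Continuous functions with values in $[0,1]$ span $C(Q)$, so they suffice as test functions.

## 5. The upper bound in Theorem 1

Call a contour *large* if it has a vertex at distance at least $K$ from its root, and *small* otherwise. Traverse each large contour from its root. Cut it each time it reaches distance at least $K$ from the previous cut point, and finally on its return to the root. The resulting pieces are of the kind considered in Lemma 4.

Replace each piece by its chord. This produces a family of closed polygons, the *skeleton*. Let $k$ be the number of chords and $\ell$ their total length. Each polygon has at least two chords, and all but the last have length at least $K$. Hence $\ell\ge kK/2$.

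Let $A\subset Q$ be the set of points $v$ such that $nv$ is enclosed by an odd number of these polygons. Then $P(A)\le\ell/n$. Fix $t>0$.

**Long skeletons are unlikely.** There are at most $4n^4$ choices for each pair $(e_i,y_i)$ in Lemma 4. For fixed $\alpha\in(0,1)$, that lemma and (4) give

$$\mu(\ell>tn)\le\sum_{k\ge1}(4n^4)^k e^{-\tau_-\max(tn,\,kK/2)}\le e^{-(1-\alpha)\tau_-tn}\sum_{k\ge1}\big(4n^4e^{-\alpha\tau_-K/2}\big)^k .$$

The last sum tends to $0$ by (5). Letting $\alpha\downarrow0$, we obtain

$$\limsup s^{-1}\log\mu(\ell>tn)\le-t. \tag{12}$$

**A short skeleton determines the magnetization.** Let $f:Q\to[0,1]$ be continuous. We claim that

$$|\sigma_n(f)-\nu_A(f)|\le\Delta(f)+o(1)\qquad\text{on }\{\ell\le tn\}, \tag{13}$$

where the $o(1)$ is deterministic.

Each piece, together with its chord, lies in the disc of radius $K+1$ about its starting point. Call a block *bad* if the union of the unit squares centred at its sites meets one of these $k$ discs, and *good* otherwise. The bad blocks contain at most $CkK^2\le CtnK=o(n^2)$ sites in total.

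Let $B$ be a good block. The density of $\nu_A$ has a constant value $\epsilon_B\in\{\pm1\}$ on its rescaled unit squares. Replacing pieces by chords does not change winding numbers outside the discs. Hence

$$\epsilon_B=(-1)^{\#\{\text{large contours enclosing }x\}}\qquad\text{for every }x\in B.$$

Suppose a path of equal spins joins $x\in B$ to $D_B^c$. This path either has diameter greater than $2K$ or leaves $\Lambda$. So no small contour encloses it, and (6) gives $\sigma_x=\epsilon_B$. Thus $\mathcal S_B^{\epsilon_B}$ occurs.

By (10) with $g_x=f(x/n)$, we have $|M_B-\epsilon_B\bar g_B|\le X_B$ for good blocks and $|M_B|\le1+X_B$ for bad blocks. Sum these bounds with weights $|B|/n^2$. By uniform continuity of $f$, the sum of $\epsilon_B\bar g_B|B|/n^2$ over good blocks is $\nu_A(f)+o(1)$. This proves (13).

**Conclusion.** Let $F$ be closed. We may assume $\inf_FJ>0$, and take $0<t<\inf_FJ$. The compact set $\{J\le t\}$ is disjoint from $F$. So there is a neighbourhood $N$ of $0$ in $\mathcal M(Q)$ such that $\{J\le t\}+N$ is disjoint from $F$. Since $J(\nu_A)\le\ell/n$,

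$$\mu(\sigma_n\in F)\le\mu(\ell>tn)+\mu(\ell\le tn,\ \sigma_n-\nu_A\notin N).$$

We may take $N$ to be defined by finitely many test functions. By (13) and Lemma 6, the last term is then superexponentially small in $s$. Apply (12) and let $t\uparrow\inf_FJ$. ∎

## 6. The lower bound in Theorem 1

For a finite set $V\subset\mathbb Z^2$, let $\phi_V$ be the random-cluster measure on the edges having an endpoint in $V$, with $q=2$, $p=1-e^{-2\beta}$, and all of $V^c$ wired together. Thus a configuration has weight

$$p^{\#\text{open edges}}\,(1-p)^{\#\text{closed edges}}\,2^{\#\text{clusters contained in }V}.$$

**Lemma 7.** *Let $\mathbb Z^2=I\sqcup V\sqcup O$, where $I\cup V\subset\Lambda$ and no edge joins $I$ to $O$. Let $\mathcal D$ be the event that no open path joins $I$ to $O$. Let $\mathcal E$ be an event depending on the spins outside $V$, and let $\mathcal E'$ be its image under flipping all spins in $I$. Then*

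$$\mu(\mathcal E')\ge\phi_V(\mathcal D)\,\mu(\mathcal E).$$

*Proof.* Let $\xi$ be a spin configuration outside $V$, equal to $+1$ off $\Lambda$, and let $\xi'$ be its flip. The edges not touching $V$ have the same energy in $\xi$ and $\xi'$. So it suffices to compare the partition functions $Z_V^{\xi}$ and $Z_V^{\xi'}$.

Expand $e^{\beta\sigma_x\sigma_y}=e^\beta(1-p+p1_{\sigma_x=\sigma_y})$ on each edge touching $V$, and sum over the spins in $V$. This gives $Z_V^\xi=Z_V^+\,\phi_V(\mathcal D_\xi)$, where $\mathcal D_\xi$ is the event that no open path joins two sites of $V^c$ with opposite signs in $\xi$. The events $\mathcal D$ and $\mathcal D_\xi$ are decreasing, and $\mathcal D\cap\mathcal D_\xi\subset\mathcal D_{\xi'}$. By FKG, $Z_V^{\xi'}\ge\phi_V(\mathcal D)Z_V^\xi$. ∎

**Lemma 8.** *For each unit vector $u$, there are $y=y(n,\beta)\in\mathbb Z^2$ such that*

$$|y|_\infty=K,\qquad y/|y|\to u,\qquad G_K(y)\ge e^{-(1+o(1))\tau|y|}.$$

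*Proof.* Put $h=\tau_+u$ and $\theta=\sum_{|y|_\infty=K}G_K(y)e^{h\cdot y}$. We claim that $\theta\ge1$ for large $n$. Suppose instead that $\theta<1$.

Iterate (3), stopping a sequence of steps $y_1,\dots,y_j$ as soon as $|z-\sum_i y_i|_\infty\le K$. The contribution of the unstopped sequences tends to zero with the number of iterations, because $\sum_{|y|_\infty=K}G_K(y)\le8Ke^{-\tau_-K}<1$. A stopped sequence satisfies $j\ge|z|_\infty/K-1$ and $h\cdot\sum_i y_i\ge h\cdot z-2K\tau_+$. Hence

$$G(z)\le e^{-h\cdot z+2K\tau_+}\sum_{j\ge|z|_\infty/K-1}\theta^j .$$

Let $z\to\infty$ along lattice rays, with $n$ and $\beta$ fixed. We get $\|z\|_\beta\ge h\cdot z+K^{-1}|z|_\infty\log(1/\theta)$. By homogeneity and continuity this holds on $\mathbb R^2$. At $z=u$ it contradicts (4), which proves the claim.

So some $y$ with $|y|_\infty=K$ satisfies

$$\frac{e^{-\tau_+u\cdot y}}{8K}\le G_K(y)\le e^{-\tau_-|y|}.$$

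Since $\log(8K)=o(\tau K)$, this gives the required lower bound on $G_K(y)$. Comparing the two outer terms gives $u\cdot y/|y|\to1$. ∎

By polygonal approximation, it suffices to prove the lower bound $-P(A)$ for a polygonal set $A$ and a neighbourhood

$$U=\{\nu:\ |\nu(f_i)-\nu_A(f_i)|<5\varepsilon\text{ for all }i\},$$

where the $f_i:Q\to[0,1]$ are finitely many continuous functions.

Let $\Gamma$ be the open $2\rho$-neighbourhood of $\partial A$. Take $\rho>0$ so small that $|\Gamma|<\varepsilon$ and the closure of $\Gamma$ lies in the interior of $Q$. We apply Lemma 7 with

$$V=\mathbb Z^2\cap n\Gamma,\qquad I=\mathbb Z^2\cap n(A\setminus\Gamma),\qquad O=\mathbb Z^2\setminus(I\cup V).$$

**The cost of separating $I$ from $O$.** Extend every side of $nA$ by $\rho n$ at both ends. Consider an extended side with direction $u$ and length $nL$, and take $y$ from Lemma 8. Let $z_0$ be a dual vertex nearest to its starting point, and put $z_j=z_0+jy$ for $0\le j\le\lceil nL/|y|\rceil$. These points follow the extended side from end to end, with error $o(n)$. In particular, the squares $z_j+[-K,K]^2$ lie in $n\Gamma$ for large $n$.

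Consider the decreasing event that a dual-open path joins $z_j$ to $z_{j+1}$ inside $z_j+[-K,K]^2$. Its $\phi_V$-probability is at least its probability under the wired measure on the sites of that square. By duality, the latter equals $G_K(y)$. By FKG, all these events, for all sides, occur together with probability at least

$$\exp\big(-s\,(P(A)+C_A\rho+o(1))\big), \tag{14}$$

where $C_A$ is twice the number of sides of $A$.

When they all occur, each extended side is followed from end to end, within distance $o(n)$, by a dual-open path. Consecutive extended sides cross transversally, so their paths meet within $o(n)$ of the common corner. Joining the paths at these meeting points gives closed dual-open curves, homotopic in $n\Gamma$ to the components of $n\,\partial A$. Each site of $I$ is enclosed by an odd number of these curves, and each site of $O$ by an even number. So no open path joins $I$ to $O$, and $\phi_V(\mathcal D)$ is at least (14).

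**Flipping a typical configuration.** Apply Lemma 5 with $B=\Lambda$, and then Chebyshev's inequality. In $\mu$-probability,

$$\sigma_n(f_i1_{A\setminus\Gamma})\to\int_{A\setminus\Gamma}f_i,\qquad \sigma_n(f_i1_{Q\setminus(A\cup\Gamma)})\to\int_{Q\setminus(A\cup\Gamma)}f_i .$$

Therefore the event

$$\mathcal E'=\big\{|\sigma_n(f_i1_{Q\setminus\Gamma})-\nu_A(f_i1_{Q\setminus\Gamma})|<\varepsilon\text{ for all }i\big\}$$

is the flip of an event $\mathcal E$ with $\mu(\mathcal E)\to1$. By Lemma 7, $\mu(\mathcal E')\ge\frac12\phi_V(\mathcal D)$ for large $n$.

It remains to control the contribution of $\Gamma$. We have $|\nu_A(f_i1_\Gamma)|<\varepsilon$, and (10) gives

$$|\sigma_n(f_i1_\Gamma)|\le|V|/n^2+\Delta(f_i1_\Gamma).$$

Since $|V|/n^2\to|\Gamma|<\varepsilon$, Lemma 6 shows that these quantities are all below $2\varepsilon$, outside an event of superexponentially small probability. Outside that event, $\mathcal E'$ implies $\sigma_n\in U$. Thus

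$$\liminf s^{-1}\log\mu(\sigma_n\in U)\ge-P(A)-C_A\rho .$$

Letting $\rho\downarrow0$ completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

**(a)** Let $F=\{\nu:\nu(1)\le1-\delta\}$ and $J_\delta=\min_FJ\le P(Q)$. Since $\nu_A(1)=1-2|A|$, the set of minimizers is $\mathcal W_\delta$.

If a minimizer has area exactly $\delta/2<1$, we can increase its area by adding a small disc, at an arbitrarily small cost in perimeter. So the infimum of $J$ over the open set $\{\nu(1)<1-\delta\}$ is also $J_\delta$. Theorem 1 then gives

$$s^{-1}\log\mu(\sigma_n\in F)\to-J_\delta .$$

The closed set $F\setminus U$ contains no minimizer, and $J$ has compact level sets. Hence $\inf_{F\setminus U}J>J_\delta$. The upper bound of Theorem 1 now yields

$$\limsup s^{-1}\log\mu_\delta(\sigma_n\notin U)\le J_\delta-\inf_{F\setminus U}J<0 .$$

**(b)** If $\delta\le\pi/2$, a disc of area $\delta/2$ fits in $Q$. By the isoperimetric theorem, the minimizers are exactly the discs $A\subset Q$ of that area. If such a disc has centre $v$, then $\int x\,d\nu_A=-\delta v$.

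For $\nu\in\mathcal M(Q)$, let $A(\nu)$ be the intersection of $Q$ with the disc of area $\delta/2$ centred at $-\delta^{-1}\int x\,d\nu$. The function

$$\Psi(\nu)=\nu(f)-\nu_{A(\nu)}(f)$$

is continuous and vanishes on $\mathcal W_\delta$. Moreover $\Psi(\sigma_n)=\sigma_n(f)-w_n(f)$. Apply (a) to $U=\{|\Psi|<\varepsilon\}$, and recall that $s\sim\tau_c(T_c-T)n$. ∎
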